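# Distribution-based safety for MDPs: NP-completeness for arbitrary polytopes, and undecidability from a given distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akshay, Genest and Vyas proved that existential safety for Markov decision processes is decidable in polynomial time when the safe set of distributions is a closed polytope. We remove the closedness assumption. For arbitrary polytopes the problem is NP-complete, and one strict inequality suffices for hardness. The proof shows that termination of linear constraint loops over the reals is coNP-complete. We also prove that safety from a given initial distribution, previously known to be Positivity-hard, is undecidable for one fixed MDP and one fixed closed polytope. For probabilistic automata, we show that existential safety is undecidable with two letters and a closed polytope, and that universal safety is ∀ℝ-complete.

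## 1. Introduction

A Markov decision process (MDP) or probabilistic finite automaton (PFA) consists of a finite state set and a rational stochastic matrix $M_a$ for each action, or letter, $a$.

A *one-step strategy* $\tau$ of an MDP chooses a distribution over actions in each state. In a PFA the same distribution must be used in all states. In both cases $\tau$ defines a stochastic matrix $M_\tau$. A *strategy* $\tau_0\tau_1\cdots$ turns an initial distribution $\mu_0$ into the sequence $\mu_{t+1}=\mu_tM_{\tau_t}$. The model is *deterministic* if every $M_a$ is a 0–1 matrix. Strategies may still randomise.

A *polytope* $H$ is a set of distributions defined by finitely many rational linear inequalities, each strict or non-strict. We call it *closed* if all are non-strict. A distribution $\mu_0$ is *winning* if some strategy keeps $\mu_t\in H$ for all $t\ge0$. There are three decision problems:

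- **Existential safety:** is some distribution winning?
- **Initialised safety:** is a given rational distribution winning?
- **Universal safety:** is every distribution in $H$ winning?

### Previous results

**MDPs.** Akshay, Genest and Vyas [4] proved that, for closed $H$, existential safety is P-complete and universal safety is coNP-complete. Their existential result rests on finding a fixed point in $H$, which fails for general $H$. For example, if a state $s$ loses half its mass at each step, then $\mu(s)>0$ can hold forever, but it holds at no fixed point.

Initialised safety is Positivity-hard [2]. Akshay, Chatterjee, Meggendorfer and Žikelić [3] gave sound but incomplete methods for it. To our knowledge its decidability has remained open.

**PFAs.** Existential safety was shown undecidable in [4], using strict inequalities and an unbounded alphabet. Universal safety was shown there to be coNP-hard and in EXPTIME, and was reduced to the existential theory of the reals when $H$ is given by its vertices. General bounds for real sentences with one quantifier alternation give PSPACE [16], and a recent preprint gives the counting hierarchy [15]. The exact complexity is listed as problem MDP-Open1 in [17].

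**Loops.** Existential safety for MDPs is a case of non-termination of linear constraint loops. Deterministic loops were treated by Tiwari [20] and Braverman [9]. Karimov, Ouaknine and Worrell [12] recently proved that termination over the reals is decidable for loops with non-strict inequalities. They show that a non-terminating loop has an exponential-polynomial run, and reduce the problem to the existential theory of the reals.

For integer loops, Ben-Amram, Genaim and Masud [6] proved undecidability when an irrational coefficient is allowed. They left the case of rational coefficients open, with or without a precondition.

### New results

**Theorem 1.** *Existential safety for MDPs and arbitrary polytopes is NP-complete. Hardness holds for deterministic two-action MDPs and polytopes with one strict inequality.*

*Moreover, termination of linear constraint loops over $\mathbb R$ is coNP-complete, whether or not strict inequalities are allowed.*

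**Theorem 2.** *There are a fixed deterministic two-action MDP and a fixed closed polytope whose set of rational winning distributions is $\Pi^0_1$-complete. In particular, initialised safety is undecidable.*

*Moreover, there is a fixed linear constraint loop for which termination from a given integer state is undecidable over each of $\mathbb R$, $\mathbb Q$ and $\mathbb Z$.*

**Theorem 3.** *Existential safety is undecidable for deterministic two-letter PFAs and closed polytopes.*

**Theorem 4.** *Universal safety for PFAs and closed polytopes is $\forall\mathbb R$-complete, whether the polytope is given by inequalities or by vertices.*

Here $\forall\mathbb R$ consists of the complements of the problems in $\exists\mathbb R$, the class defined by the existential theory of the reals.

Theorem 1 extends the main decidability theorem of [4] to all polytopes and determines the complexity. It also strengthens [12], by allowing strict inequalities and by giving matching complexity bounds. Two letters are optimal in Theorem 3, since a one-letter PFA is an MDP.

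## 2. Preliminaries

A *loop* is a relation $R\subseteq\mathbb R^d\times\mathbb R^d$ defined by finitely many rational affine inequalities in $(x,x')$, each strict or non-strict. It is *closed* if all are non-strict. A *run* is an infinite sequence with $(x_n,x_{n+1})\in R$ for all $n$. The loop *terminates* if it has no run.

**Lemma 5.**

(a) *From an MDP and a polytope one can compute in polynomial time a loop that has a run iff some distribution is winning.*

(b) *From a loop $R$ in dimension $d$ one can compute in polynomial time a deterministic two-action MDP and a polytope $H$, with as many strict inequalities as $R$, such that:*

- *some distribution is winning iff $R$ has a run inside $[0,1]^d$;*
- *for rational $x,x'\in[0,1]^d$ one can compute a rational distribution that is winning iff such a run begins with $x,x'$.*

*Proof.* (a) Use a variable $x(s,a)$ for each state and action, and put $\mu_x(s)=\sum_a x(s,a)$. The constraints are
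$$x\ge0,\qquad \mu_x\in H,\qquad \mu_{x'}=\sum_{s,a}x(s,a)M_a(s,\cdot).$$
A safe strategy gives the run $x_t(s,a)=\mu_t(s)\tau_t(a\mid s)$. A run gives the safe strategy $\tau_t(a\mid s)=x_t(s,a)/\mu_{x_t}(s)$, chosen arbitrarily when the denominator is zero.

(b) The states are the triples $(i,a,b)$ with $1\le i\le d$ and $a,b\in\{0,1\}$. Action $c\in\{0,1\}$ sends $(i,a,b)$ to $(i,b,c)$. Put
$$X_i(\mu)=d\sum_b\mu(i,1,b),\qquad X'_i(\mu)=d\sum_a\mu(i,a,1).$$
Let $H$ say that each block $i$ has mass $1/d$ and that $(X(\mu),X'(\mu))\in R$.

Block masses never change, and $X(\mu_{t+1})=X'(\mu_t)$ under every strategy. When all blocks have mass $1/d$, we can give $X'(\mu_{t+1})$ any value $y\in[0,1]^d$ by playing action 1 with probability $y_i$ in block $i$. So such a distribution $\mu$ is winning iff a run inside $[0,1]^d$ begins with $X(\mu),X'(\mu)$. Every pair $(x,x')$ is realised by making the two bits of block $i$ independent, with means $x_i$ and $x'_i$. ∎

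We use a standard fact about linear programs [19]. If $My\ge c$ is feasible, it has a *basic solution*. This is a solution for which, for some invertible and possibly empty square submatrix $M_{I,K}$,
$$y_K=M_{I,K}^{-1}c_I,\qquad y_k=0\quad(k\notin K).\tag{1}$$
If a linear objective has a finite maximum, some basic solution attains it.

**Lemma 6.** *Let the entries of $M$ and $c$ be real rational functions of $z$. Let $z_k\to\zeta\in[0,\infty]$ strictly monotonically, and suppose that $M(z_k)y\ge c(z_k)$ is feasible for all $k$. Then some vector $y(z)$ of rational functions of the form (1) is feasible for all $z$ sufficiently near $\zeta$, on the side of the $z_k$.*

*If a fixed linear objective has a finite maximum at each $z_k$, then $y(z)$ can be chosen optimal at infinitely many $z_k$.*

*Proof.* Choose a basic solution at each $z_k$, optimal in the second case. One pair $(I,K)$ occurs infinitely often, and it defines $y(z)$. Each entry of $M(z)y(z)-c(z)$ is a rational function, so its sign is constant on a one-sided neighbourhood of $\zeta$. It is non-negative at infinitely many $z_k$, hence on that neighbourhood. ∎

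## 3. Non-termination is in NP

Add a variable $h$ with $h>0$ and $h'=h$, and multiply every constant term by $h$. This preserves the existence of a run. We may therefore assume that the loop is homogeneous:
$$Ax+Bx'\ge0,\qquad A,B\in\mathbb Z^{m\times d},$$
with some rows designated as strict. We write $A_i,B_i$ for the $i$th rows.

For $\lambda>0$ and a vector $p$ of real polynomials, define the polynomial
$$\sigma_i[\lambda,p](n)=A_ip(n)+\lambda B_ip(n+1).$$
Along the sequence $\lambda^np(n)$, row $i$ has slack $\lambda^n\sigma_i[\lambda,p](n)$. Write $f\succ0$ if the polynomial $f$ has positive leading coefficient, and $f\succeq0$ if $f\succ0$ or $f=0$.

A *witness* is a list $(\lambda_1,p_1),\dots,(\lambda_r,p_r)$ with $\lambda_1>\dots>\lambda_r>0$ such that each row $i$ satisfies one of the following:

- the first non-zero polynomial among $\sigma_i[\lambda_1,p_1],\dots,\sigma_i[\lambda_r,p_r]$ is $\succ0$;
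- all these polynomials vanish, and row $i$ is non-strict.

Given a witness, a tail of the sequence $\sum_j\lambda_j^np_j(n)$ is a run. The main step is the converse.

**Proposition 7.** *If the loop has a run, it has a witness with $r\le m$ and $\deg p_j\le d$ for all $j$.*

Runs of this shape, and the distinction between summable and non-summable slacks, also underlie [12]. That paper uses induction on the dimension. We use generating functions, which also handle slacks that are positive but tend to zero arbitrarily fast.

### 3.1 A lemma on power series

The following is a variant of Pringsheim's theorem.

**Lemma 8.** *Let $0\le\rho<\infty$. Let $g_i$ be finitely many formal power series with non-negative coefficients and $g_i(\rho)<\infty$. Let $q_i$ be real polynomials, each positive on some interval $(\rho,\rho+\varepsilon)$. If $\sum_iq_ig_i$ is a polynomial $P$, then each $g_i$ converges at some point greater than $\rho$.*

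*Proof.* Write $q_i=(z-\rho)^{k_i}u_i$ with $u_i(\rho)>0$. We first reduce to the case where all $k_i$ are zero. If $\rho=0$, replace $g_i$ by $z^{k_i}g_i$.

Suppose that $\rho>0$ and some $k_i$ is positive. Let $Z=\{i:k_i=0\}$. For $i\in Z$ put
$$\tilde g_i(z)=\frac{g_i(z)-g_i(\rho)}{z-\rho}.$$
This series has non-negative coefficients, since each $(z^n-\rho^n)/(z-\rho)$ does. On $[0,\rho)$ we have
$$\sum_{i\in Z}u_i\tilde g_i+\sum_{i\notin Z}(z-\rho)^{k_i-1}u_ig_i
=\frac{P-\sum_{i\in Z}g_i(\rho)\,u_i}{z-\rho}.$$
The numerator on the right vanishes at $\rho$, so the right side is a polynomial.

As $z\uparrow\rho$, the second sum stays bounded. Since $u_i(\rho)>0$ and $\tilde g_i\ge0$, it follows that $\tilde g_i(\rho)<\infty$ for all $i\in Z$. So the hypotheses hold again, with $\max k_i$ reduced by one. Convergence of $\tilde g_i$ beyond $\rho$ implies the same for $g_i$. Repeating this step completes the reduction.

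Now $\sum_iu_ig_i=P$. Let $c_{i,n}=g_i^{(n)}(\rho)/n!\in[0,\infty]$, computed termwise. Differentiate the identity $n$ times and let $z\uparrow\rho$. If $\rho=0$, compare coefficients instead. Since every $u_i(\rho)$ is positive, induction on $n$ shows that all $c_{i,n}$ are finite and that
$$\sum_iu_i(\rho)c_{i,n}=\frac{P^{(n)}(\rho)}{n!}-\sum_i\sum_{j=1}^n\frac{u_i^{(j)}(\rho)}{j!}\,c_{i,n-j}.$$

Since $P$ and the $u_i$ are polynomials, $c_n=\sum_ic_{i,n}$ satisfies $c_n\le C(1+\max_{k<n}c_k)$ for some constant $C$. So $c_n$ grows at most exponentially. Rearranging non-negative terms gives
$$g_i(\rho+\delta)=\sum_nc_{i,n}\delta^n,$$
which is finite for small $\delta>0$. ∎

### 3.2 Proof of Proposition 7

Let $(x_n)$ be a run, and put
$$L(z)=zA+B,\qquad b=Bx_0,\qquad g(z)=\sum_{n\ge0}(Ax_n+Bx_{n+1})z^{n+1}.$$
Each $g_i$ has non-negative coefficients. As formal series, $L(z)\sum_nx_nz^n=b+g(z)$. Hence, for any set $J$ of rows and any polynomial vector $q$,
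$$q^{\mathsf T}L_J=0\quad\Longrightarrow\quad q^{\mathsf T}g_J=-q^{\mathsf T}b_J.\tag{2}$$

Call row $i$ *active* if $g_i$ is not a polynomial. Every strict row is active.

Let $E_i=\{z\ge0:g_i(z)<\infty\}$. These intervals are totally ordered by inclusion. For each interval $E$ that occurs for an active row, put
$$I=\{i\text{ active}:E_i=E\},\qquad J=\{i:E_i\supseteq E\}.$$
Call $z>0$ *good for $E$* if some $p$ of degree at most $d$ satisfies
$$\sigma_i[1/z,p]\succeq0\quad(i\in J),\qquad \sigma_i[1/z,p]\succ0\quad(i\in I).$$

**Claim.**

1. If $E=[0,\rho]$ with $0\le\rho<\infty$, every $z>\rho$ sufficiently near $\rho$ is good.
2. If $E=[0,\infty)$, every sufficiently large $z$ is good.
3. If $E=[0,\rho)$ with $0<\rho<\infty$, then $\rho$ is good.

The claim implies the proposition. It lets us choose good points $z_E$ that increase strictly with $E$. List the corresponding pairs $(1/z_E,p_E)$ in this order. There are at most $m$ of them. Row $i$ has slack polynomial $\succeq0$ for every $E\subseteq E_i$. If the row is active, the polynomial for $E=E_i$ is $\succ0$. If it is inactive, it is non-strict and $E_i=[0,\infty)$ contains every $E$. So the list is a witness.

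*Proof of 1 and 2.* For a constant vector $v$ we have $\sigma_i[1/z,v]=L_i(z)v/z$. It therefore suffices to solve $L_J(z)v\ge\mathbf 1_I$, where $\mathbf 1_I$ is the indicator vector of $I$.

Suppose this system is infeasible along a sequence $z_k\downarrow\rho$, or $z_k\uparrow\infty$ in case 2. By Farkas' lemma, the system
$$q\ge0,\qquad q^{\mathsf T}L_J(z_k)=0,\qquad \sum_{i\in I}q_i=1$$
is feasible for each $k$. Apply Lemma 6 and multiply by the square of a common denominator. We obtain a polynomial vector $q$ such that:

- $q^{\mathsf T}L_J=0$ identically;
- each non-zero $q_i$ is positive just to the right of $\rho$, or for all large $z$ in case 2;
- $q_{i_0}\ne0$ for some $i_0\in I$.

By (2), $\sum_{i\in J}q_ig_i$ is a polynomial $P$.

In case 1, apply Lemma 8 to the indices with $q_i\neq0$. It shows that $g_{i_0}$ converges beyond $\rho$, contradicting $E_{i_0}=[0,\rho]$.

In case 2, we have $0\le g_{i_0}(z)\le P(z)/q_{i_0}(z)$ for large $z$. A series with non-negative coefficients and polynomial growth is a polynomial. This contradicts the fact that $i_0$ is active.

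*Proof of 3.* Choose a basis of the left kernel of $L_J$ over $\mathbb R(z)$ consisting of polynomial vectors. For all but finitely many real $z$, it specialises to a basis of the left kernel of the real matrix $L_J(z)$. By (2), the system
$$L_J(z)y=b_J+g_J(z)$$
is therefore solvable for all but finitely many $z\in(0,\rho)$.

For these $z$, consider the linear program
$$\text{maximise }t\quad\text{subject to}\quad L_J(z)y-t\mathbf 1_I\ge b_J,\qquad t\le\frac1{\rho-z}.$$
Its value is finite and at least $\min\bigl(1/(\rho-z),\ \min_{i\in I}g_i(z)\bigr)$. This lower bound tends to infinity as $z\uparrow\rho$.

Lemma 6 gives rational functions $y(z),t(z)$ that are feasible just to the left of $\rho$, with $t(z)\to+\infty$ as $z\uparrow\rho$. The determinant used in (1) has degree at most $d$, and the right-hand side has at most a simple pole at $\rho$. So $y$ has a pole of order at most $d+1$ there. Write its principal part as
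$$y^-(z)=\sum_{k=1}^{d+1}\frac{v_k}{(1-z/\rho)^k}=\sum_{n\ge0}\rho^{-n}p(n)z^n,
\qquad p(n)=\sum_{k=1}^{d+1}\binom{n+k-1}{k-1}v_k.$$
Then $\deg p\le d$.

Fix $i\in J$ and let $f_i=L_iy-b_i$. The function $L_iy^-$ has no finite pole other than $\rho$, and it has the same principal part at $\rho$ as $f_i$. So it equals that principal part plus a polynomial. Its coefficient of $z^{n+1}$ is $\rho^{-n}\sigma_i[1/\rho,p](n)$.

If $f_i$ has no pole at $\rho$, it follows that $\sigma_i[1/\rho,p]=0$. Otherwise $f_i\sim c(1-z/\rho)^{-k}$ for some $k\ge1$. Here $c>0$, because $f_i\ge0$ just to the left of $\rho$. Hence $\sigma_i[1/\rho,p]\succ0$. For $i\in I$ this second case holds, since $f_i\ge t\to+\infty$. ∎

### 3.3 Short certificates

Identify a vector $p$ of degree at most $d$ with its coefficient vector $v\in\mathbb R^{d(d+1)}$. The coefficients of all the $\sigma_i[\lambda,p]$ form a vector $M(\lambda)v$. The entries of $M$ are integer polynomials in $\lambda$ of degree at most one and polynomial bit size. For $\lambda_1>\dots>\lambda_r>0$, being a witness depends only on the signs of the entries of the vectors $M(\lambda_j)v_j$.

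Take a witness from Proposition 7 and fix $j$. After positive scaling, $v_j$ solves a linear system that requires each entry of $M(\lambda_j)v$ to be $\ge1$, $\le-1$ or $=0$, according to its sign.

By Cramer's rule, a basic solution of this system has the form $N_j(\lambda_j)/D_j(\lambda_j)$. Here $D_j$ and the entries of $N_j$ are integer polynomials of polynomial degree and bit size, and $D_j(\lambda_j)\neq0$. Put $V_j=D_jN_j$. Then $V_j(\lambda_j)$ gives the same signs as $v_j$.

Consider the polynomial $\lambda$ together with the non-zero entries of all the vectors $M(\lambda)V_j(\lambda)$. Their real roots cut the line into polynomially many *cells*, which are points and open intervals. The ordered list of cells, and the signs of the polynomials on them, can be computed in polynomial time by univariate root isolation [5, Ch. 10].

The certificate consists of $V_1,\dots,V_r$ and the index of the cell containing each $\lambda_j$. The verifier checks that:

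- the chosen cells are positive and weakly decreasing;
- no point cell is used twice;
- the signs satisfy the definition of a witness.

The first two conditions ensure that numbers $\lambda_1>\dots>\lambda_r>0$ can be chosen in these cells. So an accepted certificate yields a witness.

Thus non-termination is in NP. By Lemma 5(a), so is existential safety for MDPs.

## 4. NP-hardness

We reduce from 3SAT, using a weighted quadratic relaxation in the style of Matsui [13]. A related hardness result for one-parameter linear programs appears in [8].

Take a formula on variables $2,\dots,k$, and add a dummy variable 1, which will be true. Put $w_i=10^{-i}$. The loop has variables $h$, $x_i$, and $y_{ij}$ for $i<j$. Define the linear forms
$$\alpha=\sum_iw_ix_i,\qquad \beta=\sum_iw_i^2x_i+2\sum_{i<j}w_iw_jy_{ij}.$$
The constraints are
$$0<h\le1,\qquad x_1=h,\qquad 0\le x_i,y_{ij}\le h,\qquad y_{ij}\ge x_i+x_j-h,$$
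$$h'=\alpha,\qquad \alpha'=\beta.$$
In addition, the literals of each clause must sum to at least $h$. A positive literal is read as $x_i$ and a negative one as $h-x_i$. Every run lies in the unit cube, and only one inequality is strict.

Suppose $a\in\{0,1\}^k$ is a satisfying assignment with $a_1=1$. Put $\lambda=\sum_iw_ia_i$. Then $(h,x_i,y_{ij})=\lambda^n(1,a_i,a_ia_j)$ is a run.

Conversely, take a run. At each time put
$$\xi_i=x_i/h,\qquad \eta_{ij}=y_{ij}/h,\qquad \delta_i=\min(\xi_i,1-\xi_i),\qquad r=\alpha/h\in[\tfrac1{10},\tfrac19].$$
Then $\xi_i-\xi_i^2\ge\delta_i/2$, and
$$\eta_{ij}-\xi_i\xi_j\ge\max\bigl(-\xi_i\xi_j,\ -(1-\xi_i)(1-\xi_j)\bigr)\ge-\delta_i.$$
The update equations give $rr'=\beta/h$. Since $\sum_{j>i}w_j\le w_i/9$, we obtain
$$r(r'-r)=\sum_iw_i^2(\xi_i-\xi_i^2)+2\sum_{i<j}w_iw_j(\eta_{ij}-\xi_i\xi_j)
\ge\Bigl(\frac12-\frac29\Bigr)\sum_iw_i^2\delta_i.$$

So $r$ is non-decreasing. Since it is bounded, every $\delta_i$ tends to zero. Choose a time at which all $\delta_i<1/3$. Each clause has a literal of normalised value at least $1/3$, and hence greater than $2/3$. Rounding $\xi$ satisfies the formula.

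Lemma 5(b) now gives hardness for MDPs.

For closed loops, take $w_i=10^{1-i}$ and replace $0<h\le1$ by $h\ge1$. Then $\lambda,r\in[1,10/9]$, and the same proof applies. This proves Theorem 1. ∎

## 5. Initialised safety is undecidable

The obstacle is convexity: an average of runs is again a run, so a loop cannot directly express a case distinction. We first construct a loop that has a unique run from a given state, and this run acts as a clock with growing intervals between ticks. We then use these intervals to verify the zero tests of a counter machine.

### 5.1 A forced clock

Fix an integer $K\ge1$. It will affect only the initial state.

For $k\ge-3$, write $k=4r+j$ with $0\le j\le3$, and put $\ell_k=K(8+2j)2^r$. Thus
$$(\ell_{-3},\ell_{-2},\ell_{-1},\ell_0,\dots)=K\cdot(5,6,7,8,10,12,14,16,\dots),\qquad \ell_{k+4}=2\ell_k.$$
Define integers $T_k$ by $T_0=0$ and $T_{k+1}=T_k+\ell_k$. *Phase $k$* is the interval $[T_k,T_{k+1})$.

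For $k\ge0$ with $k\equiv j\pmod4$, the triple $(\ell_{k-3}+\ell_{k-2},\ \ell_{k-1},\ \ell_k)$ is proportional to the following triple.

| $j$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $(\alpha_j,\beta_j,\gamma_j)$ | (11, 7, 8) | (13, 8, 10) | (15, 10, 12) | (18, 12, 14) |

Put
$$a_j=\frac{\gamma_j(\beta_j+\gamma_j)}{\alpha_j(\alpha_j+\beta_j)},\qquad b_j=\frac{a_j\alpha_j+\gamma_j}{\beta_j}.$$
Since $\gamma_j<\alpha_j$, we have $0<a_j<1$.

Consider a particle at rest at position 0. Give it acceleration $a_j$ for time $\alpha_j$, then $-b_j$ for time $\beta_j$, and then $1$ for time $\gamma_j$. Its velocity moves linearly through the values $0,\ a_j\alpha_j,\ -\gamma_j,\ 0$. Its total displacement is
$$\tfrac12\bigl(a_j\alpha_j(\alpha_j+\beta_j)-\gamma_j(\beta_j+\gamma_j)\bigr)=0.$$
The velocity is first positive and then negative. So the position stays non-negative, and the particle ends at rest at 0. The same holds if all three durations are multiplied by a common factor. Call this motion an *excursion*.

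The clock loop has variables $u_j,F_j,V_j$ for $j\in\mathbb Z/4$. Put
$$w_j(u)=u_j-b_ju_{j-1}+a_j(u_{j-2}+u_{j-3}).$$
The constraints are
$$u\ge0,\quad \sum_ju_j=1,\quad F_j\ge0,\quad V_j'=V_j+w_j(u),\quad F_j'=F_j+V_j+\tfrac12w_j(u).\tag{3}$$
The last two equations describe exactly the velocity and position of a particle with acceleration $w_j(u)$ for one unit of time.

We now define the intended run. During phase $k$, let $u^*(t)$ be the unit vector $\mathbf e_{k\bmod4}$. For $j=0,1,2,3$, start particle $j$ at rest at 0 at time $T_{j-3}\le0$, and give it acceleration $w_j(u^*(t))$. Let $F_j^*$ and $V_j^*$ be its position and velocity.

For every $k\ge0$ with $k\equiv j$, this particle makes one excursion during phases $k-3,\dots,k$. So these sequences satisfy (3), and
$$F_j^*(T_{k+1})=0\qquad(k\ge0,\ k\equiv j\bmod 4).\tag{4}$$

**Lemma 9.** *The intended run is the only run of (3) from $(u^*(0),F^*(0),V^*(0))$.*

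*Proof.* We use induction on $k\ge0$. Suppose a run satisfies $u(t)=u^*(t)$ for $0\le t<T_k$, and let $j=k\bmod4$. By (3) and (4),
$$0\le F_j(T_{k+1})-F_j^*(T_{k+1})
=\sum_{t=T_k}^{T_{k+1}-1}\bigl(T_{k+1}-t-\tfrac12\bigr)\bigl(w_j(u(t))-1\bigr).$$
Since $a_j<1$ and $-b_j<1$, we have $w_j(u)\le1$ on the simplex, with equality only at $u=\mathbf e_j$. All the weights in the sum are positive. Hence $u=u^*$ throughout phase $k$.

Finally, $u$ and the initial state determine $F$ and $V$. ∎

Add a variable $\theta$ with
$$0\le\theta,\qquad \theta\le u_3,\qquad \theta\le u_0',\qquad \theta\ge u_3+u_0'-1.$$
For $r\ge0$, call $[T_{4r},T_{4r+4})$ *round $r$*. It has length $44K2^r$. By Lemma 9, $\theta=1$ at the last instant of each round, and $\theta=0$ at all other times.

### 5.2 Simulating a counter machine

Fix a deterministic two-counter machine for which halting from $(q_0,N,0)$, with $N$ as input, is $\Sigma^0_1$-complete [14]. Write its transition function as
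$$\delta(q,\epsilon_1,\epsilon_2)=(\hat q,e_1,e_2).$$
Here $q$ is not the halting state, $\epsilon_i\in\{0,1\}$ equals 1 iff counter $i$ is zero, and $e_i\in\{-1,0,1\}$ is added to counter $i$. A zero counter is never decremented.

Add a variable $p_q$ for each control state, and variables $y_i,s_i,g_i,h_i,z_i$ for $i=1,2$. Constrain all of them to lie in $[0,1]$.

Suppose the configuration after $r$ steps is $(q,c_1,c_2)$. At the $n$th instant of round $r$, counting from $n=1$, the intended values are
$$p=\mathbf e_q,\quad y_i=2^{-c_i},\quad s_i=4^{-c_i},\quad g_i=2^{-c_i-n},\quad h_i=4^{-n},\quad z_i=\mathbf 1_{\{c_i=0\}}.\tag{5}$$

For affine expressions $G_1,\dots,G_l$ with values in $[0,1]$, the *guarded equation* "if $G_1,\dots,G_l$ then $v'=f$" stands for the two linear inequalities
$$|v'-f|\le4\sum_{k=1}^l(1-G_k).$$
If all guards equal 1, it forces $v'=f$. If some guard equals 0, it holds automatically, because $v'$ and $f$ lie in $[0,4]$ in every use below. Vector equations are read coordinatewise.

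Impose the following constraints.

- **(M1)** $p_{\rm halt}=0$, and $2y_i-1\le z_i\le4(s_i-2g_i+h_i)$.
- **(M2)** If $1-\theta$ then $(p',y',s',z',g',h')=(p,\,y,\,s,\,z,\,g/2,\,h/4)$.
- **(M3)** If $\theta$ then $g_i'=y_i'/2$ and $h_i'=1/4$.
- **(M4)** For each transition $\delta(q,\epsilon_1,\epsilon_2)=(\hat q,e_1,e_2)$: if $\theta,p_q,Z_1,Z_2$ then
$$p'=\mathbf e_{\hat q},\qquad y_i'=2^{-e_i}y_i,\qquad s_i'=4^{-e_i}s_i.$$
Here $Z_i=z_i$ when $\epsilon_i=1$, and $Z_i=1-z_i$ otherwise.

Together with the clock, these form a fixed closed loop $R$. Let $x_0(N)$ be the intended state at time 0 for $K=N+1$ and the configuration $(q_0,N,0)$. It is rational and computable from $N$.

**Lemma 10.** *The loop $R$ has a run from $x_0(N)$ iff the machine does not halt on $N$. Any such run is the intended one.*

*Proof.* The first five equations of (5) imply
$$s_i-2g_i+h_i=(2^{-c_i}-2^{-n})^2.\tag{6}$$

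Suppose the machine does not halt. The intended values satisfy (M2)–(M4), since all guards are 0 or 1. They also satisfy (M1). If $c_i=0$, then $z_i=1=2y_i-1$ and (6) is at least $1/4$. If $c_i\ge1$, then $2y_i-1\le0=z_i$ and (6) is non-negative.

Conversely, take any run from $x_0(N)$. Its clock is the intended one, by Lemma 9. Suppose that at the first instant of round $r$ the variables $p,y,s,g,h$ have their intended values. This is true for $r=0$.

By (M2), these variables have their intended values throughout the round, and each $z_i$ is constant during the round. There are two cases.

- If $c_i=0$, then (M1) gives $z_i=1$.
- If $c_i\ge1$, then $c_i\le N+r\le44K2^r$. So the round contains the instant $n=c_i$, at which (6) vanishes. Then (M1) gives $z_i=0$.

Thus both zero tests are correct. At the last instant of the round, (M3) and (M4) force the intended values of $p,y,s,g,h$ for the next round.

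By induction the run simulates the machine. Since $p_{\rm halt}=0$ at all times, the machine never halts. ∎

### 5.3 Proof of Theorem 2

Write $R$ as $Ax+Bx'\ge c$. For rational $\kappa>0$, let $R_\kappa$ be the loop
$$\nu'=\kappa\nu,\qquad Ax+\kappa^{-1}Bx'\ge\nu c.$$
For $\nu_0>0$, its runs from $(\nu_0x_0,\nu_0)$ are exactly the sequences $\nu_0\kappa^t(x_t,1)$, where $(x_t)$ is a run of $R$ from $x_0$.

**MDPs.** Take $\kappa=1/2$. The accelerations are bounded, so the intended run satisfies $\|x_t\|_\infty\le C(1+t)^2$ for an integer $C\ge1$ computable from $N$. With $\nu_0=1/(4C)$, the scaled run has all coordinates in $[-1,1]$.

Apply the coordinate change $v\mapsto(1+v)/2$, and then Lemma 5(b). This gives a fixed deterministic two-action MDP and a fixed closed polytope. The first two intended states are computable from $N$. By Lemma 10, the corresponding distribution is winning iff the machine does not halt on $N$. This proves $\Pi^0_1$-hardness.

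For membership, note that the space of strategies is compact and $H$ is closed. So a distribution is winning iff, for every $n$, some strategy is safe for $n$ steps. For each $n$ this is a linear program in the variables of Lemma 5(a).

**Loops over $\mathbb R$, $\mathbb Q$ and $\mathbb Z$.** Take $\kappa=4$ and $\nu_0=4^{N+1}D$, where $D$ is a common denominator of $1/2$ and all the $a_j/2$ and $b_j/2$.

The intended clock variables lie in $D^{-1}\mathbb Z$. At time $t$, the exponents in (5) satisfy $c_i\le N+t$ and $n\le t+1$. So the scaled intended run is integral. From the scaled initial state, $R_4$ therefore has an integer run if the machine does not halt, and no real run if it does. ∎

It follows that the winning distributions are not recursively enumerable. Hence no effectively checkable class of finite certificates is both sound and complete for initialised safety. This applies to the affine invariants of [3] and to their semialgebraic extensions.

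## 6. Existential safety for two-letter PFAs

Hooper [10] proved that it is undecidable whether a Turing machine has an *immortal configuration*. This is a state and an arbitrary infinite tape from which the machine never halts. We reduce from this problem. The first step is a standard affine encoding, as in [7].

**Step 1: a union of closed polytopes.** Let the tape alphabet be $\{0,\dots,k-1\}$, and identify the control states with distinct rationals in $[0,1]$. The maps $\pi_a(y)=(2a+y)/(2k)$ send $[0,1]$ onto disjoint subintervals of $[0,1]$.

For an instruction $(q,a)\mapsto(\hat q,b,\text{right})$, take the set of pairs
$$\bigl((q,l,\pi_a(r)),\ (\hat q,\pi_b(l),r)\bigr),\qquad l,r\in[0,1].$$
For an instruction $(q,a)\mapsto(\hat q,b,\text{left})$ and each symbol $c$, take the set of pairs
$$\bigl((q,\pi_c(l),\pi_a(r)),\ (\hat q,l,\pi_c(\pi_b(r)))\bigr),\qquad l,r\in[0,1].$$
These are closed rational polytopes $R_1,\dots,R_J$ in $[0,1]^3\times[0,1]^3$.

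Their union has an infinite path iff the machine has an immortal configuration. In one direction, encode each half-tape $a_1a_2\cdots$ by $\sum_n2a_n(2k)^{-n}$, with the scanned cell in the right half.

In the other direction, decode $y\in[0,1]$ by the rules $W(\pi_a(y))=aW(y)$, and $W(y)=000\cdots$ when $y$ lies in none of the subintervals. Every pair in every $R_j$ decodes to a step of the machine.

**Step 2: multi-affine constraints.** A polynomial is *multi-affine* if it has degree at most one in each variable. Let $D=3+J$, and write $v=(x,e)\in[0,1]^3\times[0,1]^J$. Impose
$$\sum_je_j=1,\qquad e_j\,\ell(x,x')\ge0\quad\text{for each defining inequality }\ell\ge0\text{ of }R_j.$$
This is a finite family of multi-affine inequalities $P(v,v')\ge0$. Since some $e_j$ is positive at each time, it has an infinite solution sequence iff $\bigcup_jR_j$ has an infinite path.

**Step 3: one real number per step.** Let $n=2D+3$. For a sequence $(\tau_t)$ in $[0,1]$, put
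$$m_t=\tau_t\tau_{t+1},\qquad v(t)=(\tau_{t+3},\tau_{t+5},\dots,\tau_{t+2D+1}).$$
For all $t$ and all $P$ from Step 2, require
$$m_t+\dots+m_{t+n-1}=1,\qquad m_t\,P\bigl(v(t),v(t+n)\bigr)\ge0.\tag{7}$$
These constraints are multi-affine in $\tau_t,\dots,\tau_{t+2n-1}$.

Given a solution of Step 2, replace each vector $v$ by the block
$$1,\ 1,\ 0,\ v_1,\ 0,\ v_2,\ 0,\ \dots,\ v_D,\ 0.$$
Then $m_t=1$ at the start of each block and $m_t=0$ elsewhere, so (7) holds.

Conversely, (7) implies that $m_{t+n}=m_t$ for all $t$, and that $m_{t_0}>0$ for some $t_0$. Then $v(t_0),v(t_0+n),\dots$ solves Step 2.

**Step 4: the automaton.** The states are the words in $\{0,1\}^{2n}$. Letter $c\in\{0,1\}$ deletes the first bit and appends $c$. Write (7) as a finite family of inequalities $Q(\tau_t,\dots,\tau_{t+2n-1})\ge0$, and define the closed polytope
$$H=\Bigl\{\mu:\ \sum_\omega\mu(\omega)Q(\omega)\ge0\ \text{ for every }Q\Bigr\}.$$

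Suppose a strategy plays letter 1 with probability $\tau_t$ at time $t$. Whatever the initial distribution, $\mu_{t+2n}$ is the product of Bernoulli distributions with means $\tau_t,\dots,\tau_{t+2n-1}$. Since $Q$ is multi-affine, its expectation under this distribution is $Q(\tau_t,\dots,\tau_{t+2n-1})$. So every safe strategy satisfies (7).

Conversely, given a solution of (7), start from the product distribution of its first $2n$ terms and play the remaining terms. This strategy is safe. Theorem 3 follows. ∎

## 7. Universal safety for PFAs

As observed in [4], universal safety holds iff every $\mu\in H$ has a one-step successor in $H$. The successors of $\mu$ form the convex hull of the points $\mu M_a$.

**Upper bound.** Let $H$ be given by affine inequalities $\ell_j\le0$. By the minimax theorem, $\mu$ has no successor in $H$ iff there is a distribution $y$ with
$$\sum_jy_j\,\ell_j(\mu M_a)>0\quad\text{for every letter }a.\tag{8}$$
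So failure of universal safety is expressed by an existential sentence of polynomial size in $(\mu,y)$.

If $H$ is given by vertices, we argue as in [4]. Guess $\mu$ as a convex combination of the vertices, together with a linear functional that strictly separates all the $\mu M_a$ from all the vertices.

The lower bound uses the following lemma.

**Lemma 11.** *Given rational square matrices $Q_a$, it is $\exists\mathbb R$-hard to decide whether there are vectors $X,Y\ge0$ with $X^{\mathsf T}Q_aY>0$ for all $a$.*

*Proof.* It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=1$ has a solution in $[1/2,2]^n$ [1]. Write each equation as $f(x,x)=0$, where $f(x,y)$ is $x_i-1$, $x_i+x_j-x_l$ or $x_iy_j-1$.

We use the bound of Jeronimo, Perrucci and Tsigaridas [11]. Let a compact connected subset of $\mathbb R^n$, with $n\ge2$, be defined by $m$ non-strict polynomial inequalities. Suppose these polynomials and $g$ have degree at most an even number $d$, and integer coefficients bounded in absolute value by $G\ge2n+2m$. Then the minimum of $g$ on the set is either zero or has absolute value at least
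$$(2^{4-n/2}Gd^n)^{-n2^nd^n}.$$

Apply this to $\sum_ff(x,x)^2$ on $[1/2,2]^n$. We can compute a polynomially bounded $k$ such that, if the equations have no solution in the box, then $\max_f|f(x,x)|\ge2^{-2^k}$ throughout the box.

We produce such a small number by repeated squaring, as in [18]. Take variables $X=(x,\varepsilon_0,\dots,\varepsilon_k)$ and $Y=(y,\eta_0,\dots,\eta_k)$, and write $\varepsilon=\varepsilon_k$. Impose
$$0<\varepsilon_0,\eta_0<\tfrac1{32},\qquad 0<\varepsilon_{l+1},\eta_{l+1}<\varepsilon_l\eta_l\quad(l<k),$$
$$\tfrac12-\varepsilon<x_i<2+\varepsilon,\qquad |x_i-y_i|<\varepsilon,\qquad |f(x,y)|<\varepsilon\quad\text{for all }f.$$

A solution of the original equations extends to a solution of this system with $y=x$.

Conversely, this system forces $\varepsilon<32^{-2^k}$. Let $\bar x$ be the point of the box nearest to $x$. Then $|\bar x_i-x_i|<\varepsilon$ and $|\bar x_i-y_i|<2\varepsilon$. Hence $|f(\bar x,\bar x)|<9\varepsilon<2^{-2^k}$ for every $f$, so the original equations have a solution in the box.

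All the inequalities are strict and are affine in each of $X$ and $Y$. They force all variables to be positive. Homogenise them with new coordinates $X_0,Y_0$, and add the inequality $X_0Y_0>0$. This gives the required form. ∎

**Lower bound.** Take $m\times m$ matrices $Q_a$, scaled so that their entries lie in $[-1,1]$. The PFA has one letter for each matrix. Its states are the *inputs* $1,\dots,m$, the *outputs* $j^+,j^-$ for $1\le j\le m$, and a sink.

Under letter $a$, input $i$ moves to $j^\pm$ with probability $(1\pm Q_a(i,j))/(2m)$. All other states move to the sink. Let
$$H=\{\mu:\ \mu(j^+)\le\mu(j^-)\text{ for all }j\}.$$
The vertices of $H$ are the point masses on the inputs, on the sink and on the states $j^-$, together with the uniform distributions on the pairs $\{j^+,j^-\}$. So both representations of $H$ are computable in polynomial time.

If $X$ is the restriction of $\mu$ to the inputs, then
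$$(\mu M_a)(j^+)-(\mu M_a)(j^-)=\tfrac1m(X^{\mathsf T}Q_a)_j.$$
By (8), $\mu$ has no successor in $H$ iff some $Y\ge0$ satisfies $X^{\mathsf T}Q_aY>0$ for all $a$. Every non-zero $X\ge0$ is, after scaling, the input part of a point of $H$.

Thus universal safety fails exactly on the positive instances of Lemma 11. This proves Theorem 4. ∎
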